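\documentclass{amsart}

\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RM}{R_{\mathrm{MST}}}
\newcommand{\RB}{R_{\mathrm{BIP}}}

\begin{document}

\title{Kissing numbers and minimum energy broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_d$ be the kissing number of $\R^d$ and let $\alpha\geq d\geq2$. We prove that a minimum spanning tree $T$ of a finite subset of the unit ball containing the centre satisfies
$$\sum_{e\in T}|e|^\alpha\leq600\sqrt{\frac{\alpha}{\alpha-d+1}}\;\tau_d.$$
We deduce that the approximation ratios of the two standard heuristics for minimum energy broadcasting are within a factor $O(\sqrt d)$ of $\tau_d$, and within an absolute constant factor when $\alpha\geq2d$. This closes the exponential gap left by the previous upper bound $3^d-1$.
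\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kissing numbers and spherical caps}
Throughout, $d\geq2$ and $|\cdot|$ is the Euclidean norm. The kissing number $\tau_d$ is the largest size of a set of unit vectors in $\R^d$ with pairwise angles at least $60^\circ$. The known values include $\tau_2=6$, $\tau_3=12$, $\tau_8=240$ and $\tau_{24}=196560$; see \cite{CS}. Comparing volumes gives $\tau_d\leq3^d-1$, which is exponentially far from the truth.

\begin{theorem}[Kabatiansky and Levenshtein \cite{KL}]\label{KL}
$\tau_d\leq2^{(0.401+o(1))d}$.
\end{theorem}

Let $\mu$ be the uniform probability measure on the unit sphere $\Sph$. A cap of angular radius $\phi$ has measure
$$\Psi(\phi)=\kappa\int_0^\phi\sin^{d-2}t\,dt,\qquad\text{where}\quad\kappa^{-1}=\int_0^\pi\sin^{d-2}t\,dt.$$
The function $\Psi$ is convex on $[0,\pi/2]$. Since $\cos t\leq e^{-t^2/2}$ for $|t|\leq\pi/2$, we have $\kappa\geq\sqrt d/5$. We will need the isoperimetric inequality on the sphere.

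\begin{theorem}[L\'evy and Schmidt, see \cite{FLM}]\label{Levy}
Let $A\subset\Sph$ be closed, with $\mu(A)=\Psi(\phi)>0$. For $h>0$, the set of points within angular distance $h$ of $A$ has measure at least $\Psi(\min(\phi+h,\pi))$.
\end{theorem}

\subsection{Minimum energy broadcasting}
Let $S\subset\R^d$ be a finite set of stations, one of which is the source. A \emph{range assignment} is a function $\rho:S\to[0,\infty)$, and its cost is $\sum_{p\in S}\rho(p)^\alpha$. Station $p$ can transmit to station $p'$ if $|p-p'|\leq\rho(p)$. The assignment is \emph{feasible} if every station can be reached from the source by a chain of transmissions. The problem is to find a feasible assignment of least cost.

Wieselthier, Nguyen and Ephremides \cite{WNE} proposed two heuristics which have become standard. The \emph{MST heuristic} roots a minimum spanning tree at the source, and gives each station the range needed to reach its children. The \emph{broadcast incremental power} (BIP) heuristic starts with all ranges zero and only the source reached. At each step it reaches one more station from a station already reached, at the least possible additional cost. Let $\RM(d,\alpha)$ and $\RB(d,\alpha)$ be the suprema, over all instances, of the cost of these heuristics divided by the optimal cost.

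Clementi, Crescenzi, Penna, Rossi and Vocca \cite{CCPRV} and Wan, C\u{a}linescu, Li and Frieder \cite{WCLF} gave the first constant upper bounds, together with the lower bound $\RM\geq\tau_d$. After a series of improvements, Amb\"uhl \cite{AMB} proved that $\RM(2,\alpha)=6=\tau_2$ for $\alpha\geq2$. Navarra \cite{NAV} showed that $\RM(3,\alpha)\leq18.8$ for $\alpha\geq3$. In general dimension, the best upper bound known to us is that of Flammini, Klasing, Navarra and P\'erennes \cite{FKNP}, which leaves the gap
\begin{equation}\label{gap}
\tau_d\leq\RM(d,\alpha)\leq3^d-1\qquad(\alpha\geq d).
\end{equation}
They also showed that on each fixed instance the ratio is at most $\tau_d$ in the limit $\alpha\to\infty$. By Theorem \ref{KL}, the two sides of (\ref{gap}) differ by an exponential factor.

We show that the lower bound gives the correct growth. The problem reduces to estimating
$$W_\alpha(S)=\min_T\sum_{e\in T}|e|^\alpha,$$
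where $T$ runs over the spanning trees of $S$ and $|e|$ is the length of the edge $e$. A Euclidean minimum spanning tree attains this minimum for every $\alpha>0$.

\begin{theorem}\label{thmcritical}
Let $S$ be a finite subset of the closed unit ball of $\R^d$ with $0\in S$. Then,
$$W_d(S)\leq2d\,\tau_d.$$
\end{theorem}

The bound $3^d-1$ is proved in \cite{FKNP} by splitting $S$ into clusters at each scale $r$ and growing a neighbourhood of radius $r/2$ around each cluster. These neighbourhoods are disjoint, so their volumes can be added. We use radius $r$ instead. The neighbourhoods now overlap, but every point lies on at most $\tau_d$ of their boundaries, even when all scales are counted together. We measure these boundaries with the weight $|z|^{1-d}$, which avoids an exponential loss near the unit sphere. Averaging over directions rather than over points gives a sharper estimate in high dimensions.

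\begin{theorem}\label{thmgeneral}
Let $S$ be as in Theorem \ref{thmcritical} and let $\alpha\geq d$. Then,
$$W_\alpha(S)\leq600\sqrt{\frac{\alpha}{\alpha-d+1}}\;\tau_d.$$
\end{theorem}

At a single scale, both kinds of averaging are familiar from the theory of codes and packings. Averaging over caps goes back to Sidelnikov \cite{SID}, and projection along the axis of a cap to Agrell, Vardy and Zeger \cite{AVZ} and Barg and Musin \cite{BM}. Radial projection from a random point was used by Cohn and Zhao \cite{CZ}. The new difficulty is that a spanning tree can have edges at arbitrarily many scales.

Our main result is the following.

\begin{theorem}\label{thmratio}
Let $\alpha\geq d\geq2$, and put
$$K=\min\left(2d,\;600\sqrt{\frac{\alpha}{\alpha-d+1}}\right)\tau_d.$$
In every instance, $W_\alpha(S)$ is at most $K$ times the optimal cost. Moreover,
$$\tau_d\leq\RM(d,\alpha)\leq K\qquad\text{and}\qquad\tau_d/4\leq\RB(d,\alpha)\leq K.$$
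\end{theorem}

Thus both ratios are $\Theta_\eps(\tau_d)$ for $\alpha\geq(1+\eps)d$. For all $\alpha\geq d$ they are determined up to a factor $O(\sqrt d)$, and are at most $2^{(0.401+o(1))d}$. The upper bound in (\ref{gap}) drops from $6560$ to $3840$ in dimension $8$, and from about $2.8\cdot10^{11}$ to less than $10^7$ in dimension $24$.

There is a further algorithmic consequence. Caragiannis, Flammini and Moscardelli \cite{CFM} gave a polynomial time algorithm with approximation ratio at most $2\ln K-2\ln2+2$ on all instances where $W_\alpha(S)$ is at most $K\geq2$ times the optimal cost. With $K=3^d-1$ this is about $2.20d$. Theorems \ref{KL} and \ref{thmratio} lower it to $(0.556+o(1))d$.

\begin{remark}
The assumption $\alpha\geq d$ in Theorem \ref{thmgeneral} is necessary. If $S$ consists of the points of $m^{-1}\mathbb{Z}^d$ in the unit ball, then $W_\alpha(S)$ has order $m^{d-\alpha}$ as $m\to\infty$.
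\end{remark}

Section \ref{sectioncritical} contains the proof of Theorem \ref{thmcritical}, which shows the method in its simplest form. Theorem \ref{thmgeneral} is proved in Section \ref{sectiongeneral}, and Theorem \ref{thmratio} in Section \ref{sectionbroadcast}.

\section{The critical exponent}\label{sectioncritical}
Let $S$ be as in Theorem \ref{thmcritical}. For $r>0$, an \emph{$r$-cluster} of a finite set is a connected component of the graph in which two points are joined when their distance is less than $r$. Thus,
\begin{equation}\label{separation}
|x-y|\geq r\quad\text{whenever $x$ and $y$ lie in different $r$-clusters.}
\end{equation}
Let $N(r)$ be the number of $r$-clusters of $S$ which do not contain the origin, so that $N(r)=0$ for $r>1$. By Kruskal's algorithm, a minimum spanning tree has exactly $N(r)$ edges of length at least $r$. As in \cite{FKNP}, this gives
\begin{equation}\label{layercake}
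W_\alpha(S)=\int_0^1\alpha r^{\alpha-1}N(r)\,dr.
\end{equation}

We prove an estimate which is a little more general than Theorem \ref{thmcritical}, because it is needed again in Section \ref{sectiongeneral}. Let $0\leq a\leq1$ and $0<\ell\leq1$, and suppose that $|x|\geq a$ for all non-zero $x\in S$. We claim that
\begin{equation}\label{local}
\int_0^\ell r^{d-1}N(r)\,dr\leq\bigl(1+\ell-\max(a-\ell,0)\bigr)\tau_d.
\end{equation}

For a finite non-empty set $C$, write
$$\Sigma(C,r)=\{z\in\R^d:\dist(z,C)=r\}.$$
This surface is contained in a finite union of spheres. We first bound the overlap of these surfaces. The next lemma is folklore; a version for balls in $\R^4$ is \cite[Lemma 8]{SW}.

\begin{lemma}\label{lemmakissing}
Let $x_1,\ldots,x_m\in\R^d\setminus\{z\}$ satisfy $|x_i-x_j|\geq\max(|x_i-z|,|x_j-z|)$ for all $i\neq j$. Then $m\leq\tau_d$.
\end{lemma}

\begin{proof}
In the possibly degenerate triangle $zx_ix_j$, the side opposite $z$ is a longest side. Hence the angle at $z$ is at least $60^\circ$.
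\end{proof}

\begin{lemma}\label{lemmaoverlap}
For each $z\in\R^d$, there are at most $\tau_d$ pairs $(C,r)$ such that $r>0$, $C$ is an $r$-cluster of $S$, and $z\in\Sigma(C,r)$.
\end{lemma}

\begin{proof}
For each such pair choose $x\in C$ with $|x-z|=r$. Consider two different pairs $(C,r)$ and $(C',r')$ with $r\leq r'$, and let $x$ and $x'$ be the chosen points. If $r=r'$, then $C$ and $C'$ are disjoint. If $r<r'$, then $|x-z|<\dist(z,C')$. In both cases $x\notin C'$, and (\ref{separation}) gives $|x-x'|\geq r'$. Now apply Lemma \ref{lemmakissing}.
\end{proof}

Next we show that each surface is large. Let $dA$ denote surface measure and let $s_d$ be the area of $\Sph$.

\begin{lemma}\label{lemmaarea}
Let $C$ be a finite set containing a point $x$ with $0<r<|x|\leq1$. Then,
$$\int_{\Sigma(C,r)}|z|^{1-d}\,dA(z)\geq s_d\,r^{d-1}.$$
\end{lemma}

\begin{proof}
Put $\lambda=r^2/|x|^2\in(0,1)$ and $y=(1-\lambda)x$. For every $z\in\R^d$,
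\begin{equation*}\begin{split}
|z-y|^2&=\lambda|z|^2+(1-\lambda)|z-x|^2-\lambda(1-\lambda)|x|^2\\
&=\lambda|z|^2+(1-\lambda)\left(|z-x|^2-r^2\right).
\end{split}\end{equation*}
On $\Sigma(C,r)$ we have $|z-x|\geq r$, and so $|z-y|\geq\sqrt\lambda\,|z|\geq r|z|$.

Since $|y-x|=r^2/|x|<r$, we have $\dist(y,C)<r$. Every ray from $y$ therefore meets $\Sigma(C,r)$, which means that $z\mapsto(z-y)/|z-y|$ maps $\Sigma(C,r)$ onto $\Sph$. The differential of this map has norm at most $|z-y|^{-1}$. Consequently,
$$s_d\leq\int_{\Sigma(C,r)}|z-y|^{1-d}\,dA(z)\leq r^{1-d}\int_{\Sigma(C,r)}|z|^{1-d}\,dA(z).$$
\end{proof}

For non-empty $C\subset S\setminus\{0\}$, let $I_C$ be the interval, possibly empty, of those $r\in(0,\ell]$ for which $C$ is an $r$-cluster of $S$. If $r\in I_C$ and $x\in C$, then $|x|\geq r$ by (\ref{separation}). So Lemma \ref{lemmaarea} applies for all but at most one $r\in I_C$. Also, $\dist(z,C)\in I_C$ implies $a-\ell\leq|z|\leq1+\ell$.

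The gradient of $\dist(\cdot,C)$ has length $1$ almost everywhere. By Lemma \ref{lemmaarea}, the coarea formula and Lemma \ref{lemmaoverlap},
\begin{equation*}\begin{split}
s_d\int_0^\ell r^{d-1}N(r)\,dr
&\leq\sum_C\int_{I_C}\int_{\Sigma(C,r)}|z|^{1-d}\,dA(z)\,dr\\
&=\sum_C\int_{\dist(z,C)\in I_C}|z|^{1-d}\,dz
\;\leq\;\tau_d\int_{a-\ell\leq|z|\leq1+\ell}|z|^{1-d}\,dz.
\end{split}\end{equation*}
In polar coordinates, the last integral is $s_d(1+\ell-\max(a-\ell,0))$. This proves (\ref{local}). Taking $a=0$ and $\ell=1$ and using (\ref{layercake}), we obtain Theorem \ref{thmcritical}.

\section{General exponents}\label{sectiongeneral}
Put $\beta=\alpha-d+1\geq1$. We show that
\begin{equation}\label{generalstatement}
W_\alpha(S)\leq600\sqrt{d/\beta}\;\tau_d\qquad\text{for }d\leq\alpha\leq2d.
\end{equation}
This suffices for Theorem \ref{thmgeneral}. Indeed, the edges of a minimum spanning tree of $S$ have length at most $1$, so for $\alpha>2d$ it gives $W_\alpha(S)\leq W_{2d}(S)\leq600\tau_d$.

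Let $q=1-1/d$, and for $j\geq0$ let $S_j=\{0\}\cup\{x\in S:q^{j+1}<|x|\leq q^j\}$. Spanning trees of the sets $S_j$ together form a spanning tree of $S$, and hence
$$W_\alpha(S)\leq\sum_{j\geq0}q^{j\alpha}\,W_\alpha(q^{-j}S_j).$$
We have $q^\alpha\leq1/e$ and $350/(1-1/e)<600$. So we may assume that $q<|x|\leq1$ for all non-zero $x\in S$, provided that we prove
\begin{equation}\label{shellstatement}
W_\alpha(S)\leq350\sqrt{d/\beta}\;\tau_d.
\end{equation}

We split the integral (\ref{layercake}) at $\ell=d^{-1/2}$. For the small scales we use (\ref{local}) with $a=q$. Since $\ell^{\beta-1}\leq2^{(1-\beta)/2}\leq\sqrt{2/\beta}$,
\begin{equation}\label{small}
\int_0^\ell\alpha r^{\alpha-1}N(r)\,dr\leq\alpha\ell^{\beta-1}\left(\frac1d+2\ell\right)\tau_d\leq6\sqrt d\,\ell^{\beta-1}\tau_d\leq9\sqrt{d/\beta}\;\tau_d.
\end{equation}

For the large scales we pass to the sphere. Write $\hat x=x/|x|$, let $X=\{\hat x:x\in S\setminus\{0\}\}$, and let $M(r)$ be the number of $r$-clusters of $X$. If $r\geq\ell$ and $x,y\in S\setminus\{0\}$ satisfy $|\hat x-\hat y|<\sqrt q\,r$, then
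$$|x-y|^2=|x||y||\hat x-\hat y|^2+(|x|-|y|)^2<qr^2+d^{-2}\leq r^2.$$
So the points of $S$ which project to a given $\sqrt q\,r$-cluster of $X$ all lie in one $r$-cluster of $S$. It follows that $N(r)\leq M(\sqrt q\,r)$. As $q^{-\alpha/2}\leq q^{-d}\leq4$, we get
\begin{equation}\label{large}
\int_\ell^1\alpha r^{\alpha-1}N(r)\,dr\leq4\int_0^1\alpha r^{\alpha-1}M(r)\,dr.
\end{equation}

The next lemma lets us project points at a whole range of scales to a single kissing configuration.

\begin{lemma}\label{lemmaprojection}
Let $\theta,x,x'\in\Sph$, and let $\phi$ and $\phi'$ be the angles which $x$ and $x'$ make with $\theta$. Suppose that
$$0<\phi\leq\phi'<\pi/2,\qquad\tan\phi'\leq3\tan\phi,\qquad|x-x'|\geq\sin\phi'.$$
Then the orthogonal projections of $x$ and $x'$ to $\theta^\perp$ make an angle of at least $60^\circ$.
\end{lemma}

\begin{proof}
Write $x=c\theta+ru$ and $x'=c'\theta+r'u'$, where $u,u'$ are unit vectors in $\theta^\perp$, $(c,r)=(\cos\phi,\sin\phi)$ and $(c',r')=(\cos\phi',\sin\phi')$. Expanding $|x-x'|^2\geq r'^2$ gives
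\begin{equation}\label{innerproduct}
2rr'\langle u,u'\rangle\leq(c-c')^2+r^2.
\end{equation}
By the condition on the tangents, $r'c\leq3rc'\leq(2r+r')c'$. This rearranges to $(c-c')(r+r')\leq r(c+c')$. Multiplying by $c-c'\geq0$ and using $c^2-c'^2=r'^2-r^2$, we find that $(c-c')^2\leq r(r'-r)$. Now (\ref{innerproduct}) yields $\langle u,u'\rangle\leq1/2$.
\end{proof}

Combined with Theorem \ref{Levy}, this bounds the total contribution of such a range.

\begin{lemma}\label{lemmarange}
Let $0<\phi_0<\phi_*<\pi/2$ with $\tan\phi_*\leq3\tan\phi_0$. Then,
$$\int_{\phi_0}^{\phi_*}M(\sin\phi)\,\Psi'(\phi)\,d\phi\leq2\tau_d.$$
\end{lemma}

\begin{proof}
For $C\subset X$, let $C(\phi)$ be the set of points of $\Sph$ at angular distance at most $\phi$ from $C$. Fix a partition $\phi_0<\phi_1<\dots<\phi_m=\phi_*$. For $1\leq j\leq m$, let $\mathcal{C}_j$ be the family of $(\sin\phi_j)$-clusters of $X$. The \emph{ring} of a pair $(j,C)$ with $C\in\mathcal{C}_j$ is the set $C(\phi_j)\setminus C(\phi_{j-1})$.

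First, each $\theta\in\Sph$ lies in the rings of at most $\tau_d$ pairs. For each such pair $(j,C)$, choose a point $x\in C$ nearest to $\theta$. Take two different pairs $(j,C)$ and $(j',C')$, labelled so that $x$ is at least as close to $\theta$ as $x'$ is. Then $j\leq j'$. If $j=j'$, the two clusters are disjoint. If $j<j'$, then $x$ is strictly closer to $\theta$ than every point of $C'$. So $x\notin C'$, and $|x-x'|\geq\sin\phi_{j'}$ by (\ref{separation}). Both points make angles in $(\phi_0,\phi_{j'}]$ with $\theta$, so Lemma \ref{lemmaprojection} applies. The projections of the chosen points to $\theta^\perp$ therefore have pairwise angles at least $60^\circ$, as required.

Second, for each $j$, at most $2\tau_d$ clusters $C\in\mathcal{C}_j$ satisfy $\mu(C(\phi_j))>1/2$. To see this, fix $\theta\in\Sph$ and put $z=(\cos\phi_j)\theta$. If $\theta\in C(\phi_j)$, then some $x\in C$ has $\langle x,\theta\rangle\geq\cos\phi_j$, and hence $0<|x-z|\leq\sin\phi_j$. By (\ref{separation}) and Lemma \ref{lemmakissing}, this happens for at most $\tau_d$ clusters. Thus $\sum_{C\in\mathcal{C}_j}\mu(C(\phi_j))\leq\tau_d$.

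Third, if $\mu(C(\phi_j))\leq1/2$, then the ring of $(j,C)$ has measure at least $\Delta_j:=\Psi(\phi_j)-\Psi(\phi_{j-1})$. Indeed, $C(\phi_{j-1})$ contains a cap of radius $\phi_{j-1}$, so its measure is $\Psi(\eta)$ for some $\eta\geq\phi_{j-1}$. Put $h=\phi_j-\phi_{j-1}$. Theorem \ref{Levy} gives
$$\Psi(\min(\eta+h,\pi))\leq\mu(C(\phi_j))\leq1/2,$$
and so $\eta+h\leq\pi/2$. The ring has measure at least $\Psi(\eta+h)-\Psi(\eta)$, which is at least $\Delta_j$ by convexity.

These three facts give
$$\sum_{j=1}^m\bigl(M(\sin\phi_j)-2\tau_d\bigr)\Delta_j\leq\tau_d.$$
Since $\sum_j\Delta_j\leq1/2$, we conclude that $\sum_jM(\sin\phi_j)\Delta_j\leq2\tau_d$. The function $M$ is bounded and monotone, so these sums converge to the required integral as the mesh tends to zero.
\end{proof}

It remains to add up the ranges. Substituting $r=\sin\phi$,
$$\int_0^1\alpha r^{\alpha-1}M(r)\,dr=\frac{\alpha}{\kappa}\int_0^{\pi/2}\sin^\beta\phi\,\cos\phi\;M(\sin\phi)\,\Psi'(\phi)\,d\phi.$$
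Let $t=\tan\phi$ and $\gamma=(\beta+1)/2\geq1$. By Bernoulli's inequality,
$$\sin^\beta\phi\,\cos\phi=\frac{1}{t\,(1+t^{-2})^{\gamma}}\leq\frac{t}{t^2+\gamma}\leq\min\left(\frac t\gamma,\frac1t\right).$$
Divide $(0,\pi/2)$ into the ranges $3^k\sqrt\gamma\leq t\leq3^{k+1}\sqrt\gamma$, where $k\in\mathbb{Z}$. On the $k$-th range, the last minimum is at most $3^{-k}/\sqrt\gamma$ if $k\geq0$, and at most $3^{k+1}/\sqrt\gamma$ if $k<0$. These bounds sum to $3/\sqrt\gamma$. Applying Lemma \ref{lemmarange} to each range, and using $\alpha/\kappa\leq10\sqrt d$ and $\gamma\geq\beta/2$, we obtain
\begin{equation}\label{sphere}
\int_0^1\alpha r^{\alpha-1}M(r)\,dr\leq10\sqrt d\cdot\frac{3}{\sqrt\gamma}\cdot2\tau_d\leq85\sqrt{d/\beta}\;\tau_d.
\end{equation}

By (\ref{layercake}), (\ref{small}), (\ref{large}) and (\ref{sphere}),
$$W_\alpha(S)\leq(9+4\cdot85)\sqrt{d/\beta}\;\tau_d.$$
This gives (\ref{shellstatement}) and completes the proof of Theorem \ref{thmgeneral}.

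\section{Broadcast heuristics}\label{sectionbroadcast}
We now prove Theorem \ref{thmratio}. The reduction to the unit ball, the comparison of BIP with a spanning tree, and the lower bound for $\RM$ are due to \cite{CCPRV,WCLF}. We include the short arguments.

By Theorems \ref{thmcritical} and \ref{thmgeneral}, every finite subset of the unit ball containing the origin has $W_\alpha\leq K$; here we use $W_\alpha\leq W_d$ for such sets. Let $\rho$ be a feasible range assignment on an arbitrary finite set $S$, and put $S_p=\{p'\in S:|p-p'|\leq\rho(p)\}$. After scaling, we get $W_\alpha(S_p)\leq K\rho(p)^\alpha$. By feasibility, spanning trees of the sets $S_p$ together form a connected graph on $S$. Therefore,
$$W_\alpha(S)\leq K\sum_{p\in S}\rho(p)^\alpha.$$
Both upper bounds now follow from the next lemma.

\begin{lemma}
Each of the two heuristics has cost at most $W_\alpha(S)$.
\end{lemma}

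\begin{proof}
The MST heuristic pays for each edge of the tree at most once. Suppose that a step of BIP costs at least $r^\alpha$, where $r>0$. Just before this step, the reached stations are at distance at least $r$ from all the others, so they form a non-empty proper union of $r$-clusters. The reached set grows at every step. Hence the number of such steps is less than the number of $r$-clusters, and so is at most the number of edges of length at least $r$ in a minimum spanning tree. Integrating against $\alpha r^{\alpha-1}\,dr$ finishes the proof.
\end{proof}

For the lower bounds, take unit vectors $u_1,\ldots,u_{\tau_d}$ with pairwise angles at least $60^\circ$, and let $0<\eps<1$. Consider the stations
\begin{equation}\label{example}
0,\qquad\eps u_1,\ldots,\eps u_{\tau_d},\qquad u_1,\ldots,u_{\tau_d},
\end{equation}
with source $0$. The optimal cost is at most $1$. For $i\neq j$,
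\begin{equation}\label{distances}
|u_i-u_j|\geq1\qquad\text{and}\qquad|\eps u_i-u_j|^2\geq1-\eps+\eps^2>1-\eps.
\end{equation}

If $\eps<1/2$, Kruskal's algorithm first connects the origin and the points $\eps u_i$, and then joins each $u_i$ to $\eps u_i$. The MST heuristic therefore pays at least $(1-\eps)^\alpha\tau_d$. Letting $\eps\to0$ gives $\RM(d,\alpha)\geq\tau_d$.

For BIP, choose $\eps$ so that $(1-\eps)^\alpha=1/4$. The source first receives range $\eps$, and all the points $\eps u_i$ are reached. We claim that every later step reaches some $u_j$ from $\eps u_j$, at cost $1/4$. Suppose that this has been so until now, and let $u_j$ be unreached. Reaching it from the source would cost $1-\eps^\alpha>(1-\eps)^\alpha=1/4$. By (\ref{distances}), reaching it from another $u_i$ would cost at least $1$, and reaching it from $\eps u_i$ with $i\neq j$ would cost more than
$$(1-\eps)^{\alpha/2}-(1-\eps)^\alpha=1/4.$$
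The claim follows by induction. Hence $\RB(d,\alpha)\geq\tau_d/4$, and Theorem \ref{thmratio} is proved.

\section{Remarks}
The equality $\RM=\tau_d$, which holds in the plane, fails in dimension three. Let $u_1,\ldots,u_{12}$ be the vertices of a regular icosahedron, whose pairwise angles exceed $63^\circ$. Add to (\ref{example}) a unit vector $w$ at angle $3^\circ$ from $u_1$. The minimum spanning tree gains the edge $u_1w$ and keeps its other edges. Letting $\eps\to0$, we get $\RM(3,\alpha)\geq12+|u_1-w|^\alpha>\tau_3$. Our upper bounds are intended for larger $d$ and do not improve on \cite{NAV} in this dimension.

We do not know whether the factor $\sqrt d$ is needed when $\alpha=d$. If $m$ points of $\Sph$ have pairwise distances at least $r$, where $r\leq1$, then together with the origin they have $W_d\geq mr^d$. So Theorem \ref{thmgeneral} contains the estimate $mr^d=O(\sqrt d\,\tau_d)$. For fixed $0<r<1$, this is the order given by the classical comparison between spherical codes of different angles \cite{SID,BM,CZ}. Removing the factor $\sqrt d$ from Theorem \ref{thmgeneral} would remove it from that comparison as well.

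\end{document}
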